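\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\cC{{\mathcal C}}
\def\kk{{\overline k}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Holomorphic maps sharing preimages of sets of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P,Q:R\to\P^1(\C)$ be holomorphic maps on a compact Riemann surface. Pakovich found necessary conditions for the equality $P^{-1}(K)=Q^{-1}(K)$ to hold for an infinite set $K$ of points rational over a finitely generated field. We give a necessary and sufficient condition: the curve parametrized by $(P,Q)$ is also parametrized by $(\Theta,\Theta\circ\mu)$, where $\Theta$ is a Galois covering defined on a surface of genus at most one and $\mu$ is an automorphism of that surface. More generally, we solve the problem for sets of points of bounded degree over a finitely generated field. We do the same for the equality $P^{-1}(K_1)=Q^{-1}(K_2)$ and for the inclusion $P^{-1}(K)\subseteq Q^{-1}(K)$.
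\end{abstract}

\maketitle

\section{Introduction}
The question of how far a function is determined by preimages goes back to the uniqueness theorems of Nevanlinna \cite{nev}. For holomorphic maps $P,Q:R\to\P^1=\P^1(\C)$ on a compact Riemann surface, it leads to the equations
\begin{equation}\label{two} P^{-1}(K_1)=Q^{-1}(K_2)\end{equation}
and
\begin{equation}\label{one} P^{-1}(K)=Q^{-1}(K).\end{equation}
Here and below, holomorphic maps and rational functions are non-constant. Both equations depend only on the correspondence
\[\cC(P,Q)=\{(P(z),Q(z)):z\in R\}\subset\P^1\times\P^1,\]
and \eqref{one} says that $K$ is completely invariant under it.

The obvious solutions of \eqref{two} and \eqref{one} come from rational functions $F,G$ satisfying, respectively,
\begin{equation}\label{ftwo} F\circ P=G\circ Q\end{equation}
and
\begin{equation}\label{fone} F\circ P=F\circ Q.\end{equation}
For polynomials and infinite compact subsets of $\C$, every solution of \eqref{two} comes from \eqref{ftwo} (see \cite{p3}). For arbitrary $P$ and $Q$, Bella\"iche \cite{bel} proved that \eqref{fone} is solvable as soon as \eqref{one} has infinitely many finite solutions.

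Pakovich \cite{pak} studied infinite sets contained in $\P^1(k)$, where $k$ is a finitely generated subfield of $\C$. Suppose that $P$ and $Q$ have no non-trivial common compositional right factor, that is, $R$ is the desingularization of $\cC(P,Q)$. He proved that \eqref{two} forces the Galois closures of $P$ and of $Q$ to have genus at most one. He also proved that \eqref{one} forces $P\circ U=Q\circ V=\Theta$ for some maps $U,V$ and some Galois covering $\Theta$ defined on a surface of genus at most one. In the opposite direction, he constructed solutions of \eqref{two} when $g(R)\le 1$ and $P,Q$ are Galois coverings, and solutions of \eqref{one} when in addition $Q=P\circ\mu$ with $\mu\in\Aut(R)$. For sets of the same kind and $R=\P^1$, he showed in \cite{hei} that the inclusion
\begin{equation}\label{inc} P^{-1}(K)\subseteq Q^{-1}(K)\end{equation}
implies $\deg P\le\deg Q$. These necessary conditions are not sufficient, even when taken together (Example \ref{ex1}).

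In this paper we obtain necessary and sufficient conditions for all three problems, and for a larger class of sets. We say that $K\subset\P^1$ has \emph{degree at most $d$} if there is a finitely generated field $k\subset\C$ such that $[k(a):k]\le d$ for all $a\in K\setminus\{\infty\}$. We say that $K$ has \emph{bounded degree} if this holds for some $d$. The sets considered in \cite{pak} are those of degree one.

Our first result concerns equation \eqref{two}.

\begin{theorem}\label{T1}
Let $P,Q:R\to\P^1$ be holomorphic maps on a compact Riemann surface, and let $d\ge1$. If $d\ge 2$, assume that \eqref{ftwo} has no solutions. Then \eqref{two} holds for some infinite sets $K_1,K_2$ of degree at most $d$ if and only if there exist a compact Riemann surface $R_0$ of genus at most one, Galois coverings $\Theta_1,\Theta_2:R_0\to\P^1$, and rational functions $F,G$ of degree at most $d$ such that
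\begin{equation}\label{ctwo}\cC(F\circ P,G\circ Q)=\cC(\Theta_1,\Theta_2).\end{equation}
\end{theorem}

The second result is its counterpart for equation \eqref{one}.

\begin{theorem}\label{T2}
Let $P,Q:R\to\P^1$ be holomorphic maps on a compact Riemann surface, and let $d\ge1$. If $d\ge 2$, assume that \eqref{fone} has no solutions. Then \eqref{one} holds for some infinite set $K$ of degree at most $d$ if and only if there exist a compact Riemann surface $R_0$ of genus at most one, a Galois covering $\Theta:R_0\to\P^1$, an automorphism $\mu$ of $R_0$, and a rational function $F$ of degree at most $d$ such that
\begin{equation}\label{cone}\cC(F\circ P,F\circ Q)=\cC(\Theta,\Theta\circ\mu).\end{equation}
\end{theorem}

For $d=1$ one can take $F=G=z$. If $P$ and $Q$ have no non-trivial common compositional right factor, conditions \eqref{ctwo} and \eqref{cone} then mean that a \emph{single} map $W:R_0\to R$ satisfies
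\[P\circ W=\Theta_1,\quad Q\circ W=\Theta_2,\qquad\text{respectively}\qquad P\circ W=\Theta,\quad Q\circ W=\Theta\circ\mu .\]
This implies Theorems 1.1 and 1.2 of \cite{pak}. It also shows that the pairs constructed there are the only ones, up to cancellation of a common right factor.

In the cases excluded for $d\ge2$, the sets $F^{-1}(\Z)$ and $G^{-1}(\Z)$ give solutions of bounded degree, and \eqref{ctwo} or \eqref{cone} holds with the diagonal on the right-hand side. Thus, with no exceptions, \emph{infinite solutions of \eqref{two} or \eqref{one} of bounded degree exist if and only if \eqref{ctwo} or \eqref{cone}, respectively, holds for rational functions of some degree}. The exclusion is needed only for the bound on this degree, and there it cannot be removed (Example \ref{ex3}).

Our third result describes when there are forward invariant sets.

\begin{theorem}\label{T3}
Let $P,Q:R\to\P^1$ be holomorphic maps on a compact Riemann surface. Then \eqref{inc} holds for some infinite set $K$ of bounded degree if and only if there exist a compact Riemann surface $R_0$ of genus at most one, a Galois covering $\Theta:R_0\to\P^1$, a holomorphic map $f:R_0\to R_0$, and a rational function $F$ such that
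\begin{equation}\label{cinc}\cC(F\circ P,F\circ Q)=\cC(\Theta,\Theta\circ f).\end{equation}
The set $K$ can be chosen of degree one if and only if one can take $F=z$.
\end{theorem}

Since \eqref{cinc} gives $\deg Q=\deg f\cdot\deg P$, the inequality of \cite{hei} is in fact a divisibility, and it holds for every $R$ and all infinite sets of bounded degree.

As an illustration, let $P$ and $Q$ be the coordinates on the curve $y^m=x^m+1$. The set $K=\{z:z^m\in\Z\}$ satisfies \eqref{one}, and \eqref{cone} holds with $F=z^m$, $\Theta=z$, $\mu=z+1$. So for sets of bounded degree the genus of $R$ can be arbitrarily large.

The method of \cite{alg}, \cite{pak} is to apply the Faltings theorem to a Galois closure. We work instead with the whole orbit of a generic point, an object studied by Krishnamoorthy \cite{kr}. We first show that a bound on the degrees of the points of $K$ passes to this orbit. We then show that a semigroup of algebraic functions of bounded degree acts by single-valued maps on some curve. The origins of the individual arguments are indicated where they are used.

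Section 2 contains the passage to the generic orbit and the necessity part of Theorem \ref{T1}, for any number of maps. Section 3 contains the necessity parts of Theorems \ref{T2} and \ref{T3}, in the same generality. In Section 4 we prove sufficiency and give the examples mentioned above.

\section{Holomorphic maps sharing preimages of different sets}

\subsection{Function fields and ramification}
Let $k\subset\C$ be a finitely generated field, $\kk$ its algebraic closure in $\C$, and $\Omega$ an algebraic closure of the field of rational functions $\kk(x)$. We write $\Aut(\Omega)$ for the group of automorphisms of $\Omega$ over $\kk$. By a \emph{function field} we mean a field $E$ with $\kk\subsetneq E\subset\Omega$ that is finitely generated over $\kk$. We denote its smooth projective curve by $C_E$. For non-constant $u\in E$ we set $\deg_Eu=[E:\kk(u)]$; the least of these numbers is the \emph{gonality} of $E$. We write $\Gamma_L=\Gal(\Omega/L)$ and $\Gamma_u=\Gamma_{\kk(u)}$. Profinite groups carry their Haar probability measures.

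The group $\Aut(\Omega)$ acts on the places $v$ of $\Omega/\kk$ by the rule $(gu)(gv)=u(v)$. The inertia group $I_u(v)$ is the stabilizer of $v$ in $\Gamma_u$. It is procyclic, and $gI_u(v)g^{-1}=I_{gu}(gv)$. If $u\in E$ and $v$ lies over $\xi\in C_E$, then the local degree of $u$ at $\xi$ is
\begin{equation}\label{loc}\deg_\xi u=[I_u(v):I_u(v)\cap\Gamma_E].\end{equation}

Let $\Sigma\subset\P^1(\kk)$ be a finite set. By the Riemann existence theorem, the maximal extension of $\kk(u)$ unramified outside $\Sigma$ has as its Galois group the profinite completion of $\langle c_p,\ p\in\Sigma\mid\prod c_p=1\rangle$, where $c_p$ generates an inertia group over $p$. In particular:
\begin{itemize}
\item[(R)] all extensions of $\kk(u)$ of degree at most a given number that are unramified outside $\Sigma$ lie in one function field.
\end{itemize}

We will obtain Galois coverings from the following lemma.

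\begin{lemma}\label{gal}
Let $u\in\Omega\setminus\kk$, and let $M$ be a $\Gamma_u$-invariant function field. Then there is $F\in\kk(z)$ of degree $[M(u):M]$ such that $M$ is a Galois extension of $\kk(F(u))$.
\end{lemma}
\begin{proof}
The group $\Gamma_u$ acts on $M$ through a finite group, whose fixed field is $M\cap\kk(u)$. By the L\"uroth theorem, this field has the form $\kk(F(u))$. Since $M$ is Galois over it, $M$ and $\kk(u)$ are linearly disjoint over it. Hence $[M(u):M]=\deg F$.
\end{proof}

\subsection{Towers of curves and groups with bounded orbits}
Galois towers of bounded gonality were described by Cadoret and Tamagawa \cite{ct}. We need a statement for arbitrary towers. The descent of pencils used in its proof appears in \cite[Lemma A.3]{jsx}.

\begin{lemma}\label{tower}
Let $\kk(x)\subseteq L\subseteq\Omega$ be a field such that the function fields contained in $L$ have bounded gonality. Then there are a function field $E$ and a chain $\kk(t_0)\subseteq\kk(t_1)\subseteq\cdots$ with union $L_0$ such that
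\[x,t_0\in E,\qquad L=EL_0,\qquad [L:L_0]=[E:\kk(t_0)]<\infty.\]
\end{lemma}
\begin{proof}
Let $E\subseteq E'$ be any function fields and $\pi:C_{E'}\to C_E$ the corresponding map. Let $\varphi\in E'$ be non-constant, with polar divisor $\mathfrak d$ and characteristic polynomial $\chi\in E[T]$. For each $a\in\kk$, the norm $\chi(a)$ of $a-\varphi$ lies in $H^0(\pi_*\mathfrak d)$. Hence all coefficients of $\chi$ lie in this space, and they are not all constant. In particular, the gonality of $E$ does not exceed that of $E'$.

Since $L$ is countable, we can therefore write it as an increasing union of function fields $E_j\ni x$, $j\ge0$, all of the same gonality $r$. Let $W_j\subseteq\Pic^r(C_{E_j})$ be the non-empty closed set of classes with $h^0\ge2$. By the minimality of $r$, each such class has $h^0=2$ and no base points. So it defines a rational subfield of index $r$ in $E_j$.

By the first paragraph, $\pi_*$ maps $W_{j+1}$ to $W_j$. Moreover, if $\varphi\in E_{j+1}$ has degree $r$ and $H^0(\pi_*\mathfrak d)$ is spanned by $1$ and $\psi$, then $\chi=U+\psi V$ with $U,V\in\kk[T]$ and $V\ne0$. Thus $\psi=-U(\varphi)/V(\varphi)$, and $\kk(\psi)\subseteq\kk(\varphi)$.

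For fixed $j$, the images in $W_j$ of the sets $W_i$, $i\ge j$, are closed, non-empty and decreasing, so they stabilize. The stable images map onto one another. Hence there is a compatible sequence of classes, and it gives a chain of fields $\kk(t_j)$ with $[E_j:\kk(t_j)]=r$. The field $E_0(t_j)\subseteq E_j$ has gonality at least $r$, so it equals $E_j$. The lemma follows with $E=E_0$.
\end{proof}

The next proof rearranges a word in the same way as the proof of Dietzmann's lemma in group theory.

\begin{lemma}\label{group}
Let a profinite group $\Gamma$ act continuously on a discrete set, and let $D$ be a closed subgroup whose orbits have at most $e$ elements. For $g\in\Gamma$, let $\rho(g)$ be the measure of $\{\gamma\in\Gamma: g\in\gamma D\gamma^{-1}\}$. For $0<\varepsilon\le1$, let $N$ be the closed subgroup generated by $X=\{g:\rho(g)\ge\varepsilon\}$. Then $N$ is normal, and its orbits have at most $(e/\varepsilon)^{e/\varepsilon}$ elements.
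\end{lemma}
\begin{proof}
The set $X$ contains $1$ and is stable under inversion and conjugation, so $N$ is normal. By averaging, among any $l$ elements of $X$ (with repetitions allowed) at least $\varepsilon l$ lie in one conjugate of $D$. The orbits of this conjugate have at most $e$ elements. It follows that $|Xa|\le e/\varepsilon$ for every point $a$.

Let $b\in Na$, and write $b=g_l\cdots g_1a$ with $g_i\in X$ and $l$ minimal. Some $j\ge\varepsilon l$ of the factors, say $h_1,\dots,h_j$ from right to left, lie in one conjugate of $D$. Moving them to the right by the identity $hg=(hgh^{-1})h$, we obtain
\[b=g'_l\cdots g'_{j+1}h_j\cdots h_1a,\qquad g'_i\in X.\]
By the minimality of $l$, the points $a,\ h_1a,\ \dots,\ h_j\cdots h_1a$ are distinct. Hence $j<e$ and $l<e/\varepsilon$. Together with the bound on $|Xa|$, this proves the lemma.
\end{proof}

\subsection{From algebraic points to algebraic functions}
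We use the following facts about a geometrically irreducible curve over a finitely generated field of characteristic zero. If it has infinitely many rational points, then its genus is at most one \cite{fa}. If it has infinitely many points of degree at most $d$, then its gonality over the algebraic closure is at most $2d$. The second fact is a consequence of \cite{fa2}; see \cite{ah}, \cite{frey}, and, for finitely generated fields, \cite{ct}.

As in the approach of Gilmore and Robinson \cite{gr} to the Hilbert irreducibility theorem, we regard a sequence of points as one transcendental point. Fix a non-principal ultrafilter on $\mathbb N$; the words ``almost all'' refer to it. For a set $X$, let ${}^*X$ be the set of sequences in $X$ modulo equality of almost all terms. Then ${}^*\kk$ is an algebraically closed field containing $\kk$ and ${}^*k$. The class of a sequence $(a_j)$ has degree at most $d$ over ${}^*k$ if and only if $[k(a_j):k]\le d$ for almost all $j$.

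In this subsection $x$ is an element of ${}^*\kk\setminus\kk$, and $\Omega$ is the algebraic closure of $\kk(x)$ in ${}^*\kk$.

\begin{theorem}\label{spec}
Let $A\subset\Omega$ be a $\Gamma_x$-invariant set containing $x$, all of whose elements have degree at most $d$ over ${}^*k$. Then there is a function field over which all elements of $A$ have degree at most $d$.
\end{theorem}

We first prove two lemmas under the assumptions of the theorem. Let $\Phi=\Omega\cap({}^*k)(x)$.

\begin{lemma}\label{phi}
The elements of $A$ have degree at most $d$ over $\Phi$, and $k_1=\Phi\cap\kk$ is finite over $k$. Every function field contained in $\kk\Phi$ has gonality at most $2d$, and it has genus at most one if $d=1$.
\end{lemma}
\begin{proof}
The minimal polynomial of $y\in A$ over $({}^*k)(x)$ divides its minimal polynomial over $k(x)$. So its coefficients lie in $\Omega$, and hence in $\Phi$.

Let $x$ be the class of $(a_j)$, and let $w\in\Phi$ be the class of $(b_j)$. For almost all $j$ we have $b_j\in k(a_j)$ and $[k(a_j):k]\le d$. Taking $w$ constant, we get $[k_1:k]\le d$. For general $w$, the field $k_1$ is algebraically closed in $k_1(x,w)$. Hence $(x,w)$ is a generic point of a geometrically irreducible plane curve over $k_1$. Almost all points $(a_j,b_j)$ lie on this curve and have degree at most $d$. There are infinitely many such points, because $x\notin\kk$. Thus $\kk(x,w)$ satisfies the required bounds. Every function field in $\kk\Phi$ is contained in a field of this form.
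\end{proof}

The next lemma adapts an argument of Katz and Lang \cite{kl}.

\begin{lemma}\label{abel}
Let $E\ni x$ be a function field, and let $B\subset\Omega$ be an abelian extension of $E$ unramified outside a finite set. Then $B\cap E(A)$ is finite over $E$.
\end{lemma}
\begin{proof}
Choose a finite extension $k_2$ of $k$ and a smooth affine curve $U$ over $k_2$ such that $E=\kk(U)$, $x\in k_2(U)$, and $B$ is unramified over $U$. We may assume that $B$ is the maximal abelian extension of $E$ unramified over $U$. Then $H=\Gal(B/E)$ is the product of the Tate modules $H_\ell$ of the generalized Jacobian of $U$. The group $\Gamma_{k_2(U)}$ acts on $H$ by conjugation, through the usual action of $\Gal(\kk/k_2)$.

The group $\Delta=\Gamma_\Phi\cap\Gamma_{k_2(U)}$ is open in $\Gamma_\Phi$. By Lemma \ref{phi}, its image in $\Gal(\kk/k_2)$ is $\Gal(\kk/k_3)$ for a finite extension $k_3$ of $k_2$. Let $\tau\in\Delta$. Its orbits through points of $A$ have at most $d$ elements, so $\tau^{d!}$ fixes $A$ pointwise. Since $\Gamma_E$ preserves $A$, the commutator of $\tau^{d!}$ with any element of $\Gamma_E$ fixes $E(A)$ pointwise. Therefore $H'=\Gal((B\cap E(A))/E)$ is a quotient of $H/(\tau^{d!}-1)H$ for every $\tau\in\Gal(\kk/k_3)$.

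Choose a normal finitely generated ring with fraction field $k_3$ over which the generalized Jacobian extends to an extension of an abelian scheme by a torus. Let $\tau$ be a Frobenius element at a maximal ideal with residue field $\mathbb F_q$ of characteristic $p$. By Weil's theorem, for $\ell\ne p$ the characteristic polynomial of $\tau$ on $H_\ell$ has integer coefficients independent of $\ell$, and its roots have absolute value $q^{1/2}$ or $q$. So the determinant of $\tau^{d!}-1$ on $H_\ell$ is a non-zero integer independent of $\ell\ne p$. Hence the prime-to-$p$ part of $H'$ is finite. Repeating this with a second residue characteristic shows that $H'$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spec}]
By Lemma \ref{phi}, we can apply Lemma \ref{tower} to $L=\kk\Phi$. In its notation, set $t=t_0$, $r=[L:L_0]$, and $D=\Gamma_{L_0}$. The fields $E$ and $L_0$ are linearly disjoint over $\kk(t)$, so
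\[\Gamma_t=D\,\Gamma_E=\Gamma_ED,\qquad D\cap\Gamma_E=\Gamma_L.\]
The set $A$ is $\Gamma_E$-invariant, and the orbits of $\Gamma_L$ on it have at most $d$ elements. Hence the orbits of $D$ on the $\Gamma_t$-invariant set $\Gamma_tA=DA$ have at most $rd$ elements. Define $\rho$ on $\Gamma_t$ as in Lemma \ref{group}.

For $p\in\P^1(\kk)$, let $g_p$ be a topological generator of a group $I_t(v)$ with $t(v)=p$. For $\gamma\in\Gamma_t$, let $e_p(\gamma)$ be the least $i\ge1$ with $g_p^i\in\gamma D\gamma^{-1}$, or $\infty$ if there is none. Define $e_{p,j}(\gamma)$ in the same way with $\Gamma_{t_j}$ in place of $D$. Then $e_{p,j}$ increases to $e_p$ as $j\to\infty$. The integral $\int e_{p,j}^{-1}\,d\gamma$ is the number of cycles of $g_p$ on $\Gamma_t/\Gamma_{t_j}$ divided by $[\Gamma_t:\Gamma_{t_j}]$. Applying the Riemann--Hurwitz formula to $\kk(t_j)/\kk(t)$ and passing to the limit, we get
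\begin{equation}\label{rh}\sum_p\Big(1-\int e_p^{-1}\,d\gamma\Big)\le2.\end{equation}

\emph{Step 1: the degrees of the elements of $A$ over $\kk(t)$ are bounded.}
Let $N\subseteq\Gamma_t$ be the group of Lemma \ref{group} for $\varepsilon=500^{-2}$, and let $B$ be its fixed field. By that lemma, the elements of $A$ have bounded degree over $B$. Let $\nu_p\le\infty$ be the order of $g_p$ in $\Gamma_t/N$. For $1\le i<\nu_p$, the set where $e_p=i$ has measure at most $\rho(g_p^i)<\varepsilon$. Therefore
\[\int e_p^{-1}\,d\gamma\le500\,\varepsilon+\frac1{\min(\nu_p,500)}\le\frac1{\nu_p}+\frac1{250}.\]
By \eqref{rh}, the sum of the numbers $1-1/\nu_p$ over any five points is at most $2+1/50$. By the classical computation of Hurwitz, a sum of this form that exceeds $2$ is at least $2+1/42$. Hence at most four points have $\nu_p>1$, and
\[\sum_p(1-1/\nu_p)\le2.\]

Under this condition the group $\langle c_p\mid c_p^{\nu_p}=1,\ \prod c_p=1\rangle$ is finite, infinite cyclic, infinite dihedral, or plane crystallographic. (Here $p$ runs over the points with $\nu_p>1$, and the relations with $\nu_p=\infty$ are omitted.) In each case it has an abelian subgroup of finite index. The group $\Gamma_t/N$ is a quotient of its profinite completion. So there is a function field $E_1\supseteq E$ such that $E_1B/E_1$ is abelian and unramified outside a finite set.

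By Lemma \ref{abel}, $E_2=E_1B\cap E_1(A)$ is a function field. The minimal polynomial of $y\in A$ over $E_1B$ has all its roots in $A$, so its coefficients lie in $E_2$. Thus the elements of $A$ have bounded degree over $E_2$, and hence over $\kk(t)$.

\emph{Step 2: the bound $d$.}
Since $\rho(g_p)$ is the measure of the set where $e_p=1$, inequality \eqref{rh} gives $\sum_p(1-\rho(g_p))\le4$. Choose a finite set $\Sigma$ containing the branch points of $E/\kk(t)$ such that $\rho(g_p)>1-1/d$ for $p\notin\Sigma$. Let $X$ be the set of all conjugates in $\Gamma_t$ of the elements $g_p$, $p\notin\Sigma$, and let $N'$ be the closed normal subgroup they generate. Then $N'\subseteq\Gamma_E$.

Any $d$ elements of $X$ lie in one group $\gamma D\gamma^{-1}$. Since $\Gamma_t=\Gamma_ED$, we can take $\gamma\in\Gamma_E$, and then these elements lie in $\gamma\Gamma_L\gamma^{-1}$. So they generate a group whose orbits on $A$ have at most $d$ elements. The same then holds for $N'$. Indeed, if $|N'y|>d$, then by adding generators one at a time we would find at most $d$ elements of $X$ generating a group under which the orbit of $y$ has more than $d$ elements.

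For $y\in A$, the coefficients of the polynomial $\prod_{y'\in N'y}(T-y')$ are fixed by $N'$ and by the stabilizer of $y$ in $\Gamma_t$. Hence they generate an extension of $\kk(t)$ that is unramified outside $\Sigma$ and, by Step 1, has bounded degree. By (R), all these polynomials are defined over one function field.
\end{proof}

\subsection{Proof of necessity in Theorem \ref{T1} and its extension}
For a function field $M$, set $\delta(M)=[E:M]/[E:\kk(x)]$, where $E$ is any function field containing $M$ and $x$. For $g\in\Aut(\Omega)$, set $\lambda(g)=\delta(\kk(gx))$. Multiplicativity of degrees gives $\delta(gM)=\lambda(g)\delta(M)$. So $\lambda$ is a homomorphism to the positive rationals, trivial on $\Gamma_x$.

For groups, the next statement is a form of the theorem of Schlichting \cite{sch} and Bergman--Lenstra \cite{bl}. The proof follows the method of Wagner \cite{wag}.

\begin{theorem}\label{inv1}
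Let $S\subseteq\Aut(\Omega)$ be a monoid such that all elements of $Sx$ have degree at most $d$ over some function field. Then $\lambda\ge1$ on $S$. If $\lambda=1$ on $S$, in particular if $S$ is a group, then there is a function field $M$ such that $[M(x):M]\le d$ and $sM=M$ for all $s\in S$.
\end{theorem}
\begin{proof}
The degrees $[\kk(x,sx):\kk(x)]$, $s\in S$, are bounded by some $c$, so $\lambda(s)\ge1/c$. Applying this to the powers of $s$ gives $\lambda(s)\ge1$.

Assume that $\lambda=1$ on $S$. For a function field $E\ni x$, set
\[m(E)=\max_{y\in Sx}[E(y):E],\]
and let $m\le d$ be the least value of $m(E)$. If $m(E)=m$, let $E'\subseteq E$ be the function field generated by the coefficients of the minimal polynomials over $E$ of all $y\in Sx$ with $[E(y):E]=m$. The roots $y_1,\dots,y_m$ of such a polynomial lie in $\Gamma_xSx$, so $\delta(\kk(y_i))=1$. One of its coefficients is non-constant, and the polar divisor of this coefficient is at most the sum of the polar divisors of the $y_i$. Hence $\delta(E')\le m$.

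Let $E_1\supseteq E$. Then $m(E_1)=m$, and an element of $Sx$ of degree $m$ over $E_1$ has the same minimal polynomial over $E$. Thus $E_1'\subseteq E'$, and
\[[E':E_1']\,\delta(E')=\delta(E_1')\le m.\]
We can therefore choose $E$ so that $E_1'=E'$ for all $E_1\supseteq E$. Set $M=E'$.

For $s\in S$, let $E_1=E\cdot s^{-1}E$. Both $E_1$ and $sE_1$ contain $E$. If $y\in Sx$ has degree $m$ over $E_1$, then $sy\in Sx$ has degree $m$ over $sE_1$. Hence
\[sM=s(E_1')\subseteq(sE_1)'=M,\]
and equality holds because $\lambda(s)=1$. Finally, some element $sx$ has degree $m$ over $M$, so $x$ has degree $m$ over $s^{-1}M=M$.
\end{proof}

For maps $P_1,\dots,P_n:R\to\P^1$, let $\cC(P_1,\dots,P_n)$ be the image of $R$ in $(\P^1)^n$. The case $n=2$ of the following result is the necessity part of Theorem \ref{T1}.

\begin{theorem}\label{many1}
Let $P_1,\dots,P_n:R\to\P^1$ be holomorphic maps on a compact Riemann surface such that
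\[P_1^{-1}(K_1)=\dots=P_n^{-1}(K_n)\]
for some infinite sets $K_i$ of degree at most $d$. Then there exist a compact Riemann surface $R_0$, Galois coverings $\Theta_i:R_0\to\P^1$, and rational functions $F_i$ of degree at most $d$ such that
\[\cC(F_1\circ P_1,\dots,F_n\circ P_n)=\cC(\Theta_1,\dots,\Theta_n).\]
Moreover, either $g(R_0)\le1$, or $d\ge2$ and $G_1\circ P_1=\dots=G_n\circ P_n$ for some rational functions $G_i$.
\end{theorem}
\begin{proof}
Choose a finitely generated field $k$ over which $\cC=\cC(P_1,\dots,P_n)$ is defined and all points of the sets $K_i$ have degree at most $d$. Choose a sequence of distinct points of $\cC\cap\C^n$ with first coordinate in $K_1$. Its class $(x_1,\dots,x_n)$ is a generic point of $\cC$ over $\kk$, with coordinates in ${}^*\kk\setminus\kk$. Let $\Omega\subset{}^*\kk$ be the common algebraic closure of the fields $\kk(x_i)$.

For $g\in\Aut(\Omega)$, the point $(gx_1,\dots,gx_n)$ satisfies the equations of $\cC$, so it is also the class of a sequence of points of $\cC$. Therefore, if $gx_i\in{}^*K_i$ for one $i$, then this holds for all $i$. The set of such $g$ contains $1$ and is stable under right multiplication by each $\Gamma_{x_i}$. Hence it contains the group $S$ generated by $\Gamma_{x_1},\dots,\Gamma_{x_n}$, and $Sx_i\subseteq{}^*K_i$ for all $i$.

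Theorems \ref{spec} and \ref{inv1}, applied to $x=x_i$ and $A=Sx_i$, give $S$-invariant function fields $M_i$ with $[M_i(x_i):M_i]\le d$. Let $M$ be their compositum. If $d=1$, then $M$ contains all the sets $Sx_i$, and we replace $M$ by the field they generate over $\kk$. These sets lie in $\Phi=\Omega\cap{}^*k$, so in this case $M$ has genus at most one by Lemma \ref{phi}.

Let $R_0=C_M(\C)$. By Lemma \ref{gal}, there are rational functions $F_i$ of degree at most $d$ such that the elements $F_i(x_i)$ lie in $M$ and define Galois coverings $\Theta_i:R_0\to\P^1$. The two curves in the statement coincide, since both have the generic point $(F_1(x_1),\dots,F_n(x_n))$.

If $g(R_0)\ge2$, then $S$ acts on $M$ through a finite group, and so it fixes a non-constant element. This element lies in each field $\kk(x_i)$, which gives the functions $G_i$.
\end{proof}

\section{Holomorphic maps sharing preimages of the same set}
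To treat inclusions, we need an invariant field for monoids on which $\lambda$ is non-trivial. For a single automorphism, the following statement is related to Willis's theory of tidy subgroups \cite{wil}. Our proof uses ramification.

\begin{theorem}\label{inv2}
Let $S\subseteq\Aut(\Omega)$ be a monoid such that all elements of $Sx$ have degree at most $c$ over $\kk(x)$. Then there is a function field $M$ such that $sM\subseteq M$ for all $s\in S$.
\end{theorem}
\begin{proof}
By Theorem \ref{inv1}, $\lambda\ge1$ on $S$, and we may assume that $\lambda(\sigma)>1$ for some $\sigma\in S$. For a finite set $\Sigma\subset\P^1(\kk)$, let $N_\Sigma$ be the closed normal subgroup of $\Gamma_x$ generated by the groups $I_x(v)$ with $x(v)\notin\Sigma$. Set
\[m(\Sigma)=\max_{y\in Sx}|N_\Sigma\, y|\le c,\]
and fix $\Sigma_0$ for which $m=m(\Sigma_0)$ is minimal. We will find a finite set all of whose images under $S$ are orbits of $N_{\Sigma_0}$.

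\emph{Step 1: a uniform bound on ramification.}
Let $u,z\in\Omega$ be non-constant. Call a place $v$ \emph{good} for $(u,z)$ if $I_u(v)$ fixes $z$ and $z(v)\notin\Sigma_0$, and \emph{bad} otherwise. By \eqref{loc}, the first condition means that the point of $C_{\kk(u,z)}$ under $v$ is not critical for $u$. So we can speak of bad points of $C_E$ for any function field $E\ni u,z$. The number
\[\beta(u,z)=\frac1{\deg_Eu}\sum_{\xi\in C_E\ \mathrm{bad}}\deg_\xi u\]
does not depend on $E$, and $\beta(gu,gz)=\beta(u,z)$ for $g\in\Aut(\Omega)$. We claim that
\begin{equation}\label{beta}\beta(sx,x)\le\beta_0:=4c+|\Sigma_0|,\qquad s\in S.\end{equation}

Take $E=\kk(x,sx)$, and set $a=\deg_Ex\le c$ and $b=\deg_E(sx)=\lambda(s)a\ge a$. A curve of bidegree $(a,b)$ has genus at most $(a-1)(b-1)$. So the Riemann--Hurwitz formula gives $\sum_\xi(\deg_\xi(sx)-1)\le2ab$. The critical points of $sx$ thus contribute at most $4ab$ to the sum defining $\beta$, and the other bad points contribute at most $a|\Sigma_0|$. Dividing by $b$ gives \eqref{beta}.

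\emph{Step 2: the choice of an orbit.}
Replacing $\sigma$ by a power, assume that $\lambda(\sigma)>c^2\beta_0$. Let $w=\sigma^{-1}x$, and let $\Sigma$ be the union of $\Sigma_0$ and the set of branch points of $\kk(x,w)/\kk(x)$. Then $m(\Sigma)=m$, so there is $y\in Sx$ whose orbit $Y=N_\Sigma\, y$ has $m$ elements. Choose places $v_1,\dots,v_l$, with $l<m$ and $x(v_i)\notin\Sigma$, such that the groups $I_x(v_i)$ generate a group transitive on $Y$.

\emph{Step 3: for every $s\in S$, the set $s\sigma Y$ is an orbit of $N_{\Sigma_0}$.}
Set $h=s\sigma$, $z=h^{-1}x$, and $E=\kk(x,w,z)$. Since $(hw,hz)=(sx,x)$, we have $\beta(w,z)\le\beta_0$.

Let $v$ be a place with $x(v)\notin\Sigma$, lying over $\xi\in C_E$. Then $I_x(v)\subseteq I_w(v)$. Consequently $\deg_\xi x\le\deg_\xi w$ by \eqref{loc}, and if $v$ is bad for $(x,z)$, then it is bad for $(w,z)$.

For random $\gamma\in\Gamma_x$, the place $\gamma v_i$ lies over a given point $\xi\in C_E$ with $x(\xi)=x(v_i)$ with probability $\deg_\xi x/\deg_Ex$. Hence the probability that $\gamma v_i$ is bad for $(x,z)$ is at most
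\[\frac{\deg_Ew}{\deg_Ex}\,\beta(w,z)\le\frac{\beta_0}{\lambda(\sigma)}<\frac1{c^2}.\]
We have $l<c$, and the stabilizer of $y$ in $\Gamma_x$ has measure at least $1/c$. So there is $\gamma\in\Gamma_x$ such that $\gamma y=y$ and all the places $\gamma v_i$ are good for $(x,z)$.

Since $N_\Sigma$ is normal, $\gamma Y=Y$. Therefore the groups $I_x(\gamma v_i)=\gamma I_x(v_i)\gamma^{-1}$ generate a group transitive on $Y$. Since the places $\gamma v_i$ are good,
\[hI_x(\gamma v_i)h^{-1}\subseteq hI_z(\gamma v_i)h^{-1}=I_x(h\gamma v_i),\qquad x(h\gamma v_i)=z(\gamma v_i)\notin\Sigma_0.\]
Thus a subgroup of $N_{\Sigma_0}$ is transitive on $hY$, and $hY\subseteq N_{\Sigma_0}hy$. The latter set has at most $m$ elements, because $hy\in Sx$. So the two sets are equal.

\emph{Step 4: the invariant field.}
Let $u$ be a non-constant elementary symmetric function of the elements of $\sigma Y$. By Step 3, for each $s\in S$ the element $su$ is fixed by $N_{\Sigma_0}$ and by the stabilizer of $s\sigma y$ in $\Gamma_x$. So $\kk(x,su)/\kk(x)$ has degree at most $c$ and is unramified outside $\Sigma_0$. By (R), $M=\kk(Su)$ is a function field, and clearly $sM\subseteq M$ for all $s\in S$.
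\end{proof}

\begin{theorem}\label{many2}
Let $P_1,\dots,P_n:R\to\P^1$ be holomorphic maps on a compact Riemann surface such that
\begin{equation}\label{incs}P_1^{-1}(K)\subseteq P_i^{-1}(K),\qquad 2\le i\le n,\end{equation}
for an infinite set $K$ of degree at most $d$. Then there exist a compact Riemann surface $R_0$, a Galois covering $\Theta:R_0\to\P^1$, holomorphic maps $f_i:R_0\to R_0$, and a rational function $F$ such that
\[\cC(F\circ P_1,\dots,F\circ P_n)=\cC(\Theta,\Theta\circ f_2,\dots,\Theta\circ f_n)\]
and the following statements hold.
\begin{enumerate}
\item[(i)] If $d=1$, then $F=z$ and $g(R_0)\le1$.
\item[(ii)] If all the inclusions \eqref{incs} are equalities, then $\deg F\le d$ and the maps $f_i$ are automorphisms.
\item[(iii)] If $g(R_0)\ge2$, then $G\circ P_1=\dots=G\circ P_n$ for some rational function $G$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose $k$, $(x_1,\dots,x_n)$, and $\Omega$ as in the proof of Theorem \ref{many1}. Set $x=x_1$, and choose $\sigma_i\in\Aut(\Omega)$ with $\sigma_ix=x_i$. Let
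\[X=\{g\in\Aut(\Omega):gx\in{}^*K\}.\]
For any $g$, the point $(gx,g\sigma_2x,\dots,g\sigma_nx)$ is the class of a sequence of points of $\cC(P_1,\dots,P_n)$. So $g\in X$ implies $g\sigma_i\in X$, and in case (ii) the converse is also true. Let $S$ be the monoid generated by $\Gamma_x$ and the $\sigma_i$, or, in case (ii), the group generated by them. Since $1\in X$ and $X\Gamma_x=X$, we have $S\subseteq X$. Thus Theorem \ref{spec} applies to $A=Sx$.

We now choose a function field $M$ with $sM\subseteq M$ for all $s\in S$. If $d=1$, we take $M=\kk(Sx)$. This is a function field by Theorem \ref{spec}, and it has genus at most one by Lemma \ref{phi}. If $d\ge2$, we take $M$ from Theorem \ref{inv1} in case (ii), and from Theorem \ref{inv2} otherwise.

Let $R_0=C_M(\C)$. Lemma \ref{gal} gives a rational function $F$ of degree $[M(x):M]$ such that $F(x)$ defines a Galois covering $\Theta:R_0\to\P^1$. If $x\in M$, we can take $F=z$. The embedding $\sigma_i:M\to M$ is induced by a map $f_i:R_0\to R_0$, which is an automorphism if $S$ is a group. The map $\Theta\circ f_i$ corresponds to $\sigma_i(F(x))=F(x_i)$. This proves the equality of curves, as well as (i) and (ii).

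If $g(R_0)\ge2$, then the non-constant self-maps of $R_0$ form a finite group. So $S$ fixes a non-constant $u\in M$. Since $\Gamma_x\subseteq S$, we have $u=G(x)$ for a rational function $G$, and then $G(x_i)=\sigma_iu=G(x)$. This proves (iii).
\end{proof}

For $n=2$ we obtain the necessity parts of Theorems \ref{T2} and \ref{T3}. In Theorem \ref{T3}, if $g(R_0)\ge2$, we replace $F$ by the function $G$ from (iii) and take $R_0=\P^1$, $\Theta=f=z$.

\section{Examples of holomorphic maps sharing preimages}
The following construction completes the proofs of Theorems \ref{T1}, \ref{T2}, and \ref{T3}. It is a variant of the one in \cite[Section 4]{pak}.

\begin{theorem}\label{conv}
Let $g(R_0)\le1$, and let $\Theta,\Theta_1,\Theta_2:R_0\to\P^1$ be Galois coverings. If \eqref{ctwo} holds, then \eqref{two} is satisfied by infinite sets $K_1$ and $K_2$ of degrees at most $\deg F$ and $\deg G$. If \eqref{cone} or \eqref{cinc} holds, then \eqref{one} or \eqref{inc}, respectively, is satisfied by an infinite set of degree at most $\deg F$.
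\end{theorem}
\begin{proof}
Choose a finitely generated field $k$ over which $R_0$, all the maps involved, and the covering transformations of the Galois coverings are defined. Enlarge $k$ so that $Z=R_0(k)$ is infinite; in genus one it suffices to adjoin an origin and a point of infinite order. Then $Z$ is a union of fibers of each of the Galois coverings.

Under \eqref{ctwo}, set $K_1=F^{-1}(\Theta_1(Z))$ and $K_2=G^{-1}(\Theta_2(Z))$. These sets are infinite and have the required degrees. For $z\in R$ there is $w\in R_0$ with $F(P(z))=\Theta_1(w)$ and $G(Q(z))=\Theta_2(w)$. Each of the conditions $P(z)\in K_1$ and $Q(z)\in K_2$ is then equivalent to $w\in Z$.

Under \eqref{cinc}, set $K=F^{-1}(\Theta(Z))$. In the same way, the conditions $P(z)\in K$ and $Q(z)\in K$ become $w\in Z$ and $f(w)\in Z$. The first implies the second, and they are equivalent if $f=\mu$ is an automorphism.
\end{proof}

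\begin{example}\label{ex1}
Let $P=z^3-3z$ and $Q=P(z+5)$. These polynomials have the same prime degree and different critical points, so they have no non-trivial common compositional right factor. The Galois covering $w^3+w^{-3}$ equals both $P(w+w^{-1})$ and $Q(w+w^{-1}-5)$. Thus the conclusions of Theorems 1.1 and 1.2 of \cite{pak} and the degree condition of \cite{hei} all hold. Nevertheless, \eqref{two} has no infinite solutions of degree one.

Indeed, otherwise Theorem \ref{T1} gives $W:R_0\to\P^1$ with $g(R_0)\le1$ such that $P\circ W$ and $Q\circ W$ are Galois coverings. Then $W$ is a Galois covering too, so it has at most four critical values. Let $\nu(a)$ be its local degree over $a$. The product $\nu(a)\deg_aP$ depends only on $P(a)$, and the same holds for $Q$. From $P\mp2=(z\mp2)(z\pm1)^2$ we get $\nu(\pm2)\ge2$. The values $Q(2)=322$ and $Q(-2)=18$ are not critical for $Q$. So $\nu\ge2$ at all six of their preimages, which is a contradiction.
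\end{example}

\begin{example}\label{ex2}
Let $P,Q$ be the coordinates on the curve $y^m=x^m+1$, $m\ge2$. We saw that \eqref{one} has an infinite solution of degree at most $m$. We show that it has none of degree at most $m-1$, so the classes of pairs described by Theorem \ref{T2} grow strictly with $d$.

Equation \eqref{fone} has no solutions, since $F$ would take the same value at all the points $j^{1/m}$, $j\in\mathbb N$. Suppose that \eqref{cone} holds, and set $x_j=(t+j)^{1/m}$ in an algebraic closure of $\C(t)$. There are points $w_j$ of $R_0$ over this field with $F(x_j)=\Theta(w_j)$ and $F(x_{j+1})=\Theta(\mu(w_j))$. Since $\Theta$ is Galois, every $w_j$ is the image of $w_0$ under an automorphism of $R_0$. So all the $F(x_j)$ lie in one finite extension of $\C(t)$. If $F\notin\C(z^m)$, then $\C(t,F(x_j))$ is ramified over $t=-j$ for every $j$, which is impossible. Hence $\deg F\ge m$, and the claim follows from Theorem \ref{T2}.
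\end{example}

\begin{example}\label{ex3}
The assumptions made for $d\ge2$ in Theorems \ref{T1} and \ref{T2} cannot be omitted. Let $R$ be the Klein quartic, whose automorphism group is simple of order $168$. Let $P:R\to\P^1$ be the quotient map by a maximal subgroup $H\cong S_4$, and let $Q=P\circ\alpha$ with $\alpha\in\Aut(R)\setminus H$. Let $Z$ be the set of points of $R$ of degree at most three over a sufficiently large number field. It is $\Aut(R)$-invariant, and projection from a rational point shows that it is infinite. So $K=P(Z)$ is an infinite solution of \eqref{one} of degree at most three.

On the other hand, \eqref{ctwo} with $g(R_0)\le1$ forces $\deg F\ge7$, and hence so does \eqref{cone}. To see this, embed the fields $\C(R)$ and $M=\C(R_0)$ in a common algebraic closure so that $F(P)=\Theta_1$ and $G(Q)=\Theta_2$. The groups $\Gamma_P$ and $\Gamma_Q$ preserve $M$. They generate $\Gamma_t$, where $t$ is the quotient map by $\Aut(R)$. So $\Gamma_t$ acts on $M$ through a finite subgroup of $\Aut(R_0)$, which is solvable or isomorphic to $A_5$. The kernel of this action therefore maps onto the simple group $\Aut(R)$. Since the kernel fixes $F(P)$, we have $F(P)\in\C(t)$, and $\deg F$ is divisible by $168/24=7$.
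\end{example}

\end{document}
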